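\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of the profile decomposition]{An elementary proof of the profile decomposition for the hyperbolic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short, self-contained proof of the mass-critical profile decomposition of Dodson-Marzuola-Pausader-Spirn for the hyperbolic Schr\"odinger equation on $\R^2$. An identity for the $L^4$ norm in terms of singular values reduces matters to the interaction of a solution with a tensor product, which we estimate by a $TT^*$ argument. The proof needs no bilinear restriction theorem and no Whitney decomposition.
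\end{abstract}

\maketitle

\section{Introduction}

We study the linear hyperbolic Schr\"odinger equation
\begin{equation}\label{HLS}
i\partial_tu+\partial_x\partial_yu=0,\qquad u(0)=f\in L^2(\R^2),
\end{equation}
with propagator $U(t)=e^{it\partial_x\partial_y}$. Its cubic perturbation is mass-critical and serves as a modulation equation for water waves, see \cite{SS}. Solutions of \eqref{HLS} obey the Strichartz estimate
\begin{equation}\label{Str}
\|U(t)f\|_{L^4_{x,y,t}}\lesssim\|f\|_{L^2}.
\end{equation}
A profile decomposition shows that the symmetries of the equation are the only source of noncompactness in \eqref{Str}.

Such decompositions go back to G\'erard \cite{G}, Bahouri-G\'erard \cite{BG}, Merle-Vega \cite{MV} and Keraani \cite{Ker}; see \cite{KV} for an exposition. For \eqref{HLS}, Rogers-Vargas \cite{RV} proved a refinement of \eqref{Str}, and the decomposition is due to Dodson-Marzuola-Pausader-Spirn \cite[Theorem 12]{DMPS}. Their proof starts from the bilinear restriction theorem of Lee and Vargas \cite{Lee,V}, which builds on the wave packet induction of Tao \cite{Tao}. It continues with a double Whitney decomposition, an orthogonality argument for rectangles of different shapes, a two-parameter embedding inequality, and local smoothing. More recently, Bruce-Oliveira e Silva-Stovall \cite{BOS} obtained refined estimates and compactness of maximizing sequences for $\widehat f\in L^p$. They rely on the work of Stovall \cite{St}, and so again on bilinear restriction theory.

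We give a proof that uses none of these tools. It rests on the inequality
\begin{equation}\label{Refined}
\|U(t)f\|_{L^4_{x,y,t}}\lesssim\|f\|_*^{\frac1{192}}\|f\|_{L^2}^{\frac{191}{192}},
\end{equation}
where $\|f\|_*$ is the largest correlation of $f$ with the image of a fixed Gaussian under a symmetry. Since \eqref{Refined} locates all the parameters of a profile at once, the decomposition follows from weak compactness in $L^2$. The only results we quote are Plancherel's theorem, the singular value decomposition, and the Hardy-Littlewood-Sobolev inequality on the line. We do not recover the estimates in the dyadic spaces $X_p$ from \cite{RV} and \cite[Proposition 9]{DMPS}, which play no part in the statement of the decomposition.

The difficulty specific to \eqref{HLS} is the noncompact family of scalings $(x,y)\mapsto(e^{-\theta}x,e^{\theta}y)$. Each $\theta$ gives coordinates in which $U(t)$ is a product of two one-dimensional flows. We read $\widehat f$ in these coordinates as the kernel of an operator, and express the $L^4$ norm exactly as an integral in $\theta$ involving its singular values. Tensor products for distant values of $\theta$ are almost orthogonal by Cauchy-Schwarz. As a result, a solution with large $L^4$ norm overlaps a single tensor product solution. The density of the latter is essentially constant at a length scale $1/N(t)$, where $\int N(t)^2dt\lesssim1$. This is the integrability needed to run the usual $TT^*$ argument with Gaussian cutoffs, and that argument gives \eqref{Refined}.

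Several ingredients have antecedents. Lemma \ref{LemId} is a hyperbolic version of the Radon transform computations of Ozawa-Tsutsumi \cite{OT}, developed further in \cite{PV,BV}. It is also the analogue of the formulas for the elliptic Strichartz norm as an average over rotations in Hundertmark-Zharnitsky \cite{HZ} and Bennett-Bez-Carbery-Hundertmark \cite{BBCH}. Carneiro-Oliveira-Sousa \cite{COS} showed that the corresponding operator is unbounded in the hyperbolic case; Lemma \ref{LemCube} takes the place of its boundedness. In one dimension, Jao-Killip-Visan \cite{JKV} proved an inequality of the form \eqref{Refined} without restriction theory, by a different argument that also starts from $TT^*$. They point to the extra scaling of \eqref{HLS} as an obstacle in higher dimensions. The extraction of profiles follows the standard scheme of \cite{G,BG,KV}.

Section \ref{props} describes the symmetries and proves three short lemmas. Section \ref{refined} proves \eqref{Refined}, and Section \ref{profile} states and proves the profile decomposition.

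\section{Properties of \eqref{HLS}}\label{props}

We write $z=(x,y)$ and $\widehat f(\zeta)=(2\pi)^{-1}\int e^{-iz\cdot\zeta}f(z)\,dz$. Then $U(t)$ has Fourier multiplier $e^{-it\zeta_1\zeta_2}$ and convolution kernel $(2\pi|t|)^{-1}e^{ixy/t}$. Products and quotients of vectors are taken coordinatewise. Translations, scalings and Galilean boosts act on the data by
\begin{equation*}
g(z_0,\lambda,\xi)\phi(z)=(\lambda_1\lambda_2)^{-\frac12}e^{iz\cdot\xi}\phi\Big(\frac{z-z_0}{\lambda}\Big),\qquad z_0,\xi\in\R^2,\quad\lambda\in(0,\infty)^2.
\end{equation*}
Let $\G$ be the set of unitary operators $G=e^{i\alpha}g(z_0,\lambda,\xi)U(t)$ with $\alpha,t\in\R$. We call $(\lambda,\xi)$ the \emph{frame} of $G$. On the Fourier side,
\begin{equation}\label{GFourier}
\begin{split}
\widehat{G\phi}(\zeta)&=(\lambda_1\lambda_2)^{\frac12}e^{iP(\zeta)}\widehat\phi\big(\lambda(\zeta-\xi)\big),\\
P(\zeta)&=\alpha-z_0\cdot(\zeta-\xi)-t\lambda_1\lambda_2(\zeta_1-\xi_1)(\zeta_2-\xi_2).
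\end{split}
\end{equation}
For a fixed frame, $P$ runs through the real span of $1,\zeta_1,\zeta_2,\zeta_1\zeta_2$. This space is preserved by coordinatewise affine maps, so $\G$ is a group. If $G$ and $G'$ have frames $(\lambda,\xi)$ and $(\lambda',\xi')$, then $GG'$ has frame $(\lambda\lambda',\xi+\xi'/\lambda)$.

\subsection{Notation}

Inner products are linear in the first argument. We set
\begin{equation*}
\gamma(z)=\pi^{-\frac12}e^{-|z|^2/2},\qquad\|f\|_*=\sup_{G\in\G}|\langle f,G\gamma\rangle|.
\end{equation*}
The translates of $\gamma$ span a dense subspace of $L^2$, because $\widehat\gamma$ has no zeros. Thus $\|\cdot\|_*$ is a norm, and it is invariant under $\G$. For $M>0$ we use the mollifier $\chi_M(z)=(2\pi)^{-1}M^2e^{-M^2|z|^2/2}$.

For $\theta\in\R$, let $\omega_\theta^\pm=2^{-1/2}(e^\theta,\pm e^{-\theta})$ and introduce coordinates $(r,s)$ by
\begin{equation}\label{Coord}
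\zeta=r\omega_\theta^++s\omega_\theta^-,\qquad\text{so that}\qquad\zeta_1\zeta_2=\tfrac12(r^2-s^2),\quad d\zeta=dr\,ds.
\end{equation}
A \emph{$\theta$-product} is a function $p$ such that $\widehat p(\zeta)=a(r)b(s)$ with $\|a\|_{L^2}=\|b\|_{L^2}=1$. Let $K_\theta f$ be the operator on $L^2(\R)$ with kernel $\widehat f(r\omega_\theta^++s\omega_\theta^-)$. The map $K_\theta$ is unitary from $L^2(\R^2)$ onto the Hilbert-Schmidt class. The singular value decomposition of $K_\theta f$ reads
\begin{equation}\label{SVD}
f=\sum_j\sigma_jp_j,\qquad\sigma_j\ge0,\qquad\sum_j\sigma_j^2=\|f\|_{L^2}^2,
\end{equation}
where the $p_j$ are orthonormal $\theta$-products. The Schatten norms and the operator norm are
\begin{equation*}
\|K_\theta f\|_{S^q}^q=\sum_j\sigma_j^q,\qquad\|K_\theta f\|_{\rm op}=\sup_{p\ \theta\text{-product}}|\langle f,p\rangle|.
\end{equation*}
Finally, for $u=U(t)f$ we write
\begin{equation}\label{Phi}
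\Phi_f(t,\zeta)=\int e^{-iz\cdot\zeta}|u(t,z)|^2dz=\int\widehat u(t,\zeta'+\zeta)\overline{\widehat u(t,\zeta')}\,d\zeta'.
\end{equation}

\subsection{Three preliminary estimates}

We begin with the formula for the $L^4$ norm.

\begin{lemma}\label{LemId}
For $f\in L^2$, $\theta\in\R$ and either sign,
\begin{equation}\label{Line}
\iint|k|\,|\Phi_f(t,k\omega_\theta^\pm)|^2\,dk\,dt=2\pi\|K_\theta f\|_{S^4}^4.
\end{equation}
Consequently,
\begin{equation}\label{Id}
\|U(t)f\|_{L^4_{x,y,t}}^4=\frac1\pi\int_\R\|K_\theta f\|_{S^4}^4\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=K_\theta f$ and let $\Gamma$ be the kernel of $KK^*$. By \eqref{Coord} and \eqref{Phi},
\begin{equation*}
\Phi_f(t,k\omega_\theta^+)=e^{-itk^2/2}\int e^{-itkr}\Gamma(r+k,r)\,dr,
\end{equation*}
and the integral converges absolutely. For $k\neq0$, Plancherel in $t$ gives
\begin{equation*}
|k|\int|\Phi_f(t,k\omega_\theta^+)|^2dt=2\pi\int|\Gamma(r+k,r)|^2dr.
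\end{equation*}
Integrating in $k$ yields $2\pi\|KK^*\|_{S^2}^2=2\pi\|K\|_{S^4}^4$. For the other sign, exchange $r$ and $s$. This transposes $K$ and leaves its singular values unchanged.

The maps $(k,\theta)\mapsto k\omega_\theta^\pm$, $k\ne0$, are bijections onto $\{\pm\zeta_1\zeta_2>0\}$ with Jacobian $|k|$. Since $\|U(t)f\|_{L^4}^4=(2\pi)^{-2}\iint|\Phi_f|^2d\zeta\,dt$, we obtain \eqref{Id} by integrating \eqref{Line} in $\theta$ and adding the two signs.
\end{proof}

The next lemma controls the noncompact parameter $\theta$.

\begin{lemma}\label{LemCube}
For $f\in L^2$,
\begin{equation}\label{Cube}
\int_\R\|K_\theta f\|_{S^3}^3\,d\theta\lesssim\|f\|_{L^2}^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\theta-\theta'$. The coordinates \eqref{Coord} for $\theta$ and $\theta'$ are related by
\begin{equation*}
r'=r\cosh\beta+s\sinh\beta,\qquad s'=r\sinh\beta+s\cosh\beta.
\end{equation*}
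Both $\zeta\mapsto(r,s')$ and $\zeta\mapsto(r',s)$ therefore have Jacobian $\cosh\beta$. For a $\theta$-product $p$ and a $\theta'$-product $p'$, with $\widehat p=a(r)b(s)$ and $\widehat{p'}=a'(r')b'(s')$, Cauchy-Schwarz gives
\begin{equation}\label{Cosh}
|\langle p,p'\rangle|\le\|a(r)b'(s')\|_{L^2_\zeta}\|a'(r')b(s)\|_{L^2_\zeta}=\frac1{\cosh\beta}.
\end{equation}

Assume $\|f\|_{L^2}=1$. Using \eqref{SVD} for each $\theta$, set
\begin{equation*}
H_\theta=\sum_j\sigma_j^2p_j,\qquad m(\theta)=\langle H_\theta,f\rangle=\sum_j\sigma_j^3\le1.
\end{equation*}
These are continuous in $\theta$, since $K_\theta$ is strongly continuous and $K_\theta H_\theta=(KK^*)^{1/2}K$ for $K=K_\theta f$. We have $\|H_\theta\|_{L^2}=\|\sigma\|_{\ell^4}^2\le m(\theta)^{2/3}$. Also, $H_\theta$ is a convex combination of $\theta$-products, so \eqref{Cosh} gives
\begin{equation*}
|\langle H_\theta,H_{\theta'}\rangle|\le\min\Big\{\big(m(\theta)m(\theta')\big)^{\frac23},\frac1{\cosh\beta}\Big\}\le\frac{\big(m(\theta)m(\theta')\big)^{\frac12}}{(\cosh\beta)^{\frac14}}.
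\end{equation*}
The function $(\cosh\beta)^{-1/4}$ is integrable. Hence, for every bounded interval $I$,
\begin{equation*}
\Big(\int_Im\Big)^2\le\Big\|\int_IH_\theta\,d\theta\Big\|_{L^2}^2\le\iint_{I\times I}\frac{m(\theta)+m(\theta')}{2(\cosh(\theta-\theta'))^{\frac14}}\,d\theta\,d\theta'\lesssim\int_Im.
\end{equation*}
Thus $\int_Im\lesssim1$ uniformly in $I$.
\end{proof}

As $\|K\|_{S^4}^4\le\|K\|_{S^2}\|K\|_{S^3}^3$, these two lemmas prove \eqref{Str}. The last lemma is a dispersive estimate that involves $\|f\|_*$.

\begin{lemma}\label{LemDisp}
For $f\in L^2$, $M>0$, $z_0\in\R^2$ and $\tau\ne0$,
\begin{equation*}
\big\|U(\tau)[\chi_M(\cdot-z_0)f]\big\|_{L^\infty}\lesssim M|\tau|^{-1}\|f\|_*.
\end{equation*}
\end{lemma}

\begin{proof}
The value of the function on the left at $(x',y')$ is $(2\pi|\tau|)^{-1}\langle f,\psi\rangle$, where
\begin{equation*}
\psi(z)=\chi_M(z-z_0)e^{-i(x-x')(y-y')/\tau}.
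\end{equation*}
Since $\|\psi\|_{L^2}\lesssim M$, it suffices to show that $\psi$ is a multiple of $G\gamma$ for some $G\in\G$. A Gaussian integral gives
\begin{equation*}
U(t)\gamma(z)=\frac1{\sqrt{\pi(1+t^2)}}\exp\Big(-\frac{|z|^2-2itxy}{2(1+t^2)}\Big).
\end{equation*}
Take $t=-1/(\tau M^2)$ and replace $z$ by $M\sqrt{1+t^2}\,(z-z_0)$. We get a multiple of $\chi_M(z-z_0)e^{-i(x-x_0)(y-y_0)/\tau}$, which differs from $\psi$ by an affine phase.
\end{proof}

\section{A refined Strichartz inequality}\label{refined}

We measure the overlap of a solution with tensor product solutions by
\begin{equation*}
B(f)=\sup_{\theta\in\R}\ \sup_{p\ \theta\text{-product}}\iint|U(t)f|^2\,|U(t)p|^2\,dz\,dt.
\end{equation*}

\begin{proposition}\label{PropRefined}
If $\|f\|_{L^2}=1$, then
\begin{equation}\label{First}
\|U(t)f\|_{L^4_{x,y,t}}^{12}\lesssim B(f)
\end{equation}
and
\begin{equation}\label{Second}
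B(f)\lesssim\|f\|_*^{\frac1{16}}.
\end{equation}
In particular, \eqref{Refined} holds for all $f\in L^2$.
\end{proposition}

In both proofs we write $u=U(t)f$.

\subsection{Proof of \eqref{First}}

By \eqref{Str} and H\"older's inequality, there is $h\in L^2$ such that
\begin{equation*}
\langle h,\phi\rangle=\iint|u|^2u\,\overline{U(t)\phi}\,dz\,dt\qquad\text{for all }\phi\in L^2.
\end{equation*}
We first take $\phi=f$, and then take $\phi$ to be a $\theta$-product and use Cauchy-Schwarz. This gives
\begin{equation}\label{hBounds}
\|u\|_{L^4}^4\le\|h\|_{L^2},\qquad\sup_\theta\|K_\theta h\|_{\rm op}\le\|u\|_{L^4}^2B(f)^{\frac12}.
\end{equation}

Now apply \eqref{Id} to $f+\varepsilon h$ with $\varepsilon\in\R$, recalling that $\|K\|_{S^4}^4=\tr(KK^*KK^*)$. On each side, the integrand is a quartic polynomial in $\varepsilon$ that is integrable for every $\varepsilon$, so its coefficients are integrable. Comparing the linear terms, with $K=K_\theta f$, we find
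\begin{equation*}
\|h\|_{L^2}^2=\frac1\pi\int\operatorname{Re}\tr\big(KK^*K(K_\theta h)^*\big)\,d\theta\le\frac1\pi\int\|K_\theta f\|_{S^3}^3\|K_\theta h\|_{\rm op}\,d\theta.
\end{equation*}
The inequality holds because, in the notation of \eqref{SVD}, the trace equals $\sum_j\sigma_j^3\langle p_j,h\rangle$. By \eqref{Cube} and \eqref{hBounds}, we conclude that $\|u\|_{L^4}^8\lesssim\|u\|_{L^4}^2B(f)^{1/2}$, which is \eqref{First}. \qed

\subsection{Proof of \eqref{Second}}

Let $\delta=\|f\|_*>0$ and let $p$ be a $\theta$-product. The area-preserving scaling $\phi\mapsto\phi(e^{-\theta}x,e^\theta y)$ lies in $\G$, commutes with $U(t)$, and sends $\theta$-products to $0$-products. Applying it to $f$ and $p$, we may assume $\theta=0$. Put $W(t)=|U(t)p|^2$, which is a probability density for each $t$. We must bound $\iint|u|^2W$.

We first show that $W$ can be mollified. By \eqref{Coord}, $U(t)p$ is a $0$-product for every $t$. So \eqref{Phi} factors as
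\begin{equation*}
\Phi_p(t,r\omega_0^++s\omega_0^-)=\Phi^+(t,r)\Phi^-(t,s),\qquad\Phi^\pm(t,k):=\Phi_p(t,k\omega_0^\pm).
\end{equation*}
The functions $\Phi^\pm$ are continuous, with $|\Phi^\pm|\le1=\Phi^\pm(t,0)$. Define $N(t)>0$ by
\begin{equation*}
N(t)^2=\sum_\pm\int|k|\,|\Phi^\pm(t,k)|^2dk.
\end{equation*}
By \eqref{Line}, $\int N(t)^2dt=4\pi$. We ignore the null set where $N$ is infinite. Splitting the integral at $|k|=N(t)$ gives $\int|\Phi^\pm(t,k)|^2dk\le3N(t)$. Since $|\zeta|\le|r|+|s|$, it follows that
\begin{equation*}
\int|\zeta|\,|\Phi_p(t,\zeta)|^2d\zeta\le3N(t)^3.
\end{equation*}
For a constant $L>0$ to be chosen, let $M(t)=LN(t)$ and $\widetilde W(t)=W(t)*\chi_{M(t)}$. Plancherel and the bound $(1-e^{-\rho^2/2})^2\le\rho$ for $\rho\geq0$ yield
\begin{equation}\label{Moll}
\|W-\widetilde W\|_{L^2_{x,y,t}}^2\lesssim\iint\frac{|\zeta|}{M(t)}|\Phi_p(t,\zeta)|^2d\zeta\,dt\lesssim\int\frac{N(t)^2}{L}\,dt\lesssim L^{-1}.
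\end{equation}

We estimate the contribution of $\widetilde W$ by $TT^*$. Let $F(t)=\widetilde W(t)u(t)$. This is the average of the functions $\chi_{M(t)}(\cdot-z_0)u(t)$ with respect to $W(t,z_0)\,dz_0$. Since $\|u(t)\|_{L^2}=1$ and $\|u(t)\|_*=\delta$, H\"older's inequality and Lemma \ref{LemDisp} give
\begin{equation*}
\|F(t)\|_{L^2}\lesssim M(t)^2,\qquad\|F(t)\|_{L^1}\lesssim M(t),\qquad\|U(\tau)F(t)\|_{L^\infty}\lesssim\frac{\delta M(t)}{|\tau|}.
\end{equation*}
In particular, $\int U(-t)F(t)\,dt$ converges absolutely in $L^2$, and
\begin{equation*}
\begin{split}
|\langle U(t'-t)F(t),F(t')\rangle|&\lesssim\min\Big\{M(t)^2M(t')^2,\frac{\delta M(t)M(t')}{|t-t'|}\Big\}\\
&\le\delta^{\frac12}\,\frac{M(t)^{\frac32}M(t')^{\frac32}}{|t-t'|^{\frac12}}.
\end{split}
\end{equation*}
The Hardy-Littlewood-Sobolev inequality states that, for $a\ge0$,
\begin{equation*}
\iint a(t)a(t')|t-t'|^{-\frac12}dt\,dt'\lesssim\|a\|_{L^{4/3}(\R)}^2.
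\end{equation*}
Using it with $a=M^{3/2}$, we obtain
\begin{equation*}
\begin{split}
\iint|u|^2\widetilde W\,dz\,dt&=\Big\langle\int U(-t)F(t)\,dt,f\Big\rangle\le\Big\|\int U(-t)F(t)\,dt\Big\|_{L^2}\\
&\lesssim\delta^{\frac14}\Big(\int M(t)^2dt\Big)^{\frac34}\lesssim\delta^{\frac14}L^{\frac32}.
\end{split}
\end{equation*}
Together with \eqref{Moll}, Cauchy-Schwarz and \eqref{Str}, this shows that
\begin{equation*}
\iint|u|^2W\,dz\,dt\lesssim L^{-\frac12}+\delta^{\frac14}L^{\frac32}.
\end{equation*}
The choice $L=\delta^{-1/8}$ gives \eqref{Second}. \qed

\section{The profile decomposition}\label{profile}

For $G,G'\in\G$ with frames $(\lambda,\xi)$ and $(\lambda',\xi')$, let
\begin{equation*}
d(G,G')=\sum_{i=1}^2\Big(\Big|\ln\frac{\lambda_i}{\lambda_i'}\Big|+(\lambda_i\lambda_i')^{\frac12}|\xi_i-\xi_i'|\Big).
\end{equation*}
We say that two sequences $G_n=g(z_n,\lambda_n,\xi_n)U(t_n)$ and $G_n'=g(z_n',\lambda_n',\xi_n')U(t_n')$ are \emph{orthogonal} if one of the following holds:
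\begin{enumerate}
\item[(a)] $d(G_n,G_n')\to\infty$;
\item[(b)] the frames agree for all large $n$, and $|t_n-t_n'|+|(z_n-z_n')/\lambda_n|\to\infty$.
\end{enumerate}
The following is \cite[Theorem 12]{DMPS}.

\begin{theorem}\label{Main}
Suppose that $\|u_n\|_{L^2(\R^2)}\le A$ for all $n$. Along a subsequence, one can find profiles $\phi^j\in L^2$ and symmetries
\begin{equation*}
G_n^j=g(z_n^j,\lambda_n^j,\xi_n^j)\,e^{it_n^j\partial_x\partial_y},\qquad z_n^j=(x_n^j,y_n^j),\qquad1\le j<\infty,
\end{equation*}
such that the remainders defined by $u_n=\sum_{j=1}^JG_n^j\phi^j+w_n^J$ satisfy
\begin{gather}
\lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\partial_x\partial_y}w_n^J\|_{L^4_{x,y,t}}=0,\label{Small}\\
(G_n^j)^{-1}w_n^J\rightharpoonup0\ \text{ in }L^2\quad\text{for }1\le j\le J,\label{Weak}\\
\lim_{n\to\infty}\Big(\|u_n\|_{L^2}^2-\sum_{j=1}^J\|\phi^j\|_{L^2}^2-\|w_n^J\|_{L^2}^2\Big)=0\quad\text{for every }J.\label{Mass}
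\end{gather}
For $j\ne k$, the sequences $G_n^j$ and $G_n^k$ are orthogonal. In particular,
\begin{equation}\label{Ortho}
\begin{split}
d(G_n^j,G_n^k)&+\frac{|t_n^j\lambda_{n,1}^j\lambda_{n,2}^j-t_n^k\lambda_{n,1}^k\lambda_{n,2}^k|}{(\lambda_{n,1}^j\lambda_{n,2}^j\lambda_{n,1}^k\lambda_{n,2}^k)^{1/2}}\\
&+\frac{|x_n^j-x_n^k-2t_n^j\lambda_{n,1}^j\lambda_{n,2}^j(\xi_{n,1}^j-\xi_{n,1}^k)|}{(\lambda_{n,1}^j\lambda_{n,1}^k)^{1/2}}\\
&+\frac{|y_n^j-y_n^k-2t_n^j\lambda_{n,1}^j\lambda_{n,2}^j(\xi_{n,2}^j-\xi_{n,2}^k)|}{(\lambda_{n,2}^j\lambda_{n,2}^k)^{1/2}}\longrightarrow\infty.
\end{split}
\end{equation}
\end{theorem}

Condition \eqref{Ortho} is the form of orthogonality stated in \cite{DMPS}. It is immediate from either (a) or (b), since in case (b) the differences $\xi_n^j-\xi_n^k$ vanish. We need one standard lemma.

\begin{lemma}\label{LemOrtho}
If $G_n$ and $G_n'$ are orthogonal, then $(G_n')^{-1}G_n\phi\rightharpoonup0$ for every $\phi\in L^2$. If their frames agree for all large $n$ and they are not orthogonal, then a subsequence of $(G_n')^{-1}G_n$ converges strongly.
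\end{lemma}

\begin{proof}
When the frames agree, $(G_n')^{-1}G_n$ is the Fourier multiplier
\begin{equation*}
e^{-i(\tau_n\zeta_1\zeta_2+v_n\cdot\zeta)},\qquad\tau_n=t_n-t_n',\quad v_n=(z_n-z_n')/\lambda_n.
\end{equation*}
If (b) fails, a subsequence of $(\tau_n,v_n)$ converges, and the second claim follows by dominated convergence.

For the first claim, it suffices by density to show that $\langle G_n\phi,G_n'\psi\rangle\to0$ when $\widehat\phi$ and $\widehat\psi$ are smooth and supported in a square $[-C,C]^2$. In case (b), the bound on the kernel of $U(\tau_n)$ shows that this inner product is $O(|\tau_n|^{-1})$. By integration by parts in $\zeta$, it is also $O((1+|\tau_n|)/|v_n|)$. Hence it tends to $0$.

In case (a), we drop the index $n$. By \eqref{GFourier},
\begin{equation*}
|\langle G\phi,G'\psi\rangle|\lesssim_{\phi,\psi}\prod_{i=1}^2(\lambda_i\lambda_i')^{\frac12}|I_i\cap I_i'|,\qquad I_i=\xi_i+\lambda_i^{-1}[-C,C],
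\end{equation*}
with $I_i'$ defined likewise. Let $\rho_i=\max\{\lambda_i/\lambda_i',\lambda_i'/\lambda_i\}^{1/2}$. The $i$-th factor is at most $2C/\rho_i$, and it vanishes unless $(\lambda_i\lambda_i')^{1/2}|\xi_i-\xi_i'|\le2C\rho_i$. So the product tends to $0$ as $d(G,G')\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Set $w_n^0=u_n$. Suppose that the first $J-1$ profiles have been found, with pairwise orthogonal symmetries, and that \eqref{Weak} and \eqref{Mass} hold for $J-1$. We pass to subsequences freely, and may assume that $\|w_n^{J-1}\|_*$ converges to a limit $\delta_J$.

If $\delta_J=0$, take $\phi^J=0$, and let $G_n^J$ be a pure scaling with $\lambda_{n,1}^J/\lambda_{n,1}^j\to\infty$ for all $j<J$. Then (a) holds for these pairs. Moreover $(G_n^J)^{-1}w_n^{J-1}\rightharpoonup0=\phi^J$, as one sees by testing against translates of $\gamma$.

If $\delta_J>0$, choose $G_n\in\G$, with frame $(\lambda_n,\xi_n)$, such that $|\langle w_n^{J-1},G_n\gamma\rangle|\to\delta_J$. We may assume that, for each $j<J$, the sequence $d(G_n,G_n^j)$ is bounded or tends to infinity. If none is bounded, let $R_n$ be the identity. Otherwise pick one $j$ for which it is bounded and let
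\begin{equation*}
R_n=g\big(0,\lambda_n^j/\lambda_n,\lambda_n(\xi_n^j-\xi_n)\big),
\end{equation*}
so that $G_nR_n$ has the same frame as $G_n^j$. Let $G_n^J$ be $G_nR_n$ with its constant phase $e^{i\alpha}$ removed. Since $d$ depends only on the frames and the earlier sequences are pairwise orthogonal, for each $k<J$ either $d(G_n^J,G_n^k)\to\infty$ or the two frames agree for large $n$.

The parameters of $R_n$ stay in a compact set. We may therefore assume that $R_n^{-1}\gamma$ converges in $L^2$ to a unit vector $\psi$, and that $(G_n^J)^{-1}w_n^{J-1}$ has a weak limit $\phi^J$. Then
\begin{equation}\label{Large}
\|\phi^J\|_{L^2}\ge|\langle\phi^J,\psi\rangle|=\lim_{n\to\infty}|\langle w_n^{J-1},G_n\gamma\rangle|=\delta_J.
\end{equation}
Suppose $G_n^J$ were not orthogonal to $G_n^k$ for some $k<J$. By Lemma \ref{LemOrtho}, $(G_n^k)^{-1}G_n^J\phi^J$ would converge in $L^2$ along a subsequence. Then \eqref{Weak} for $J-1$ would give
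\begin{equation*}
\|\phi^J\|_{L^2}^2=\lim_{n\to\infty}\big\langle(G_n^k)^{-1}w_n^{J-1},(G_n^k)^{-1}G_n^J\phi^J\big\rangle=0,
\end{equation*}
contradicting \eqref{Large}.

In both cases, $G_n^J$ is orthogonal to all earlier sequences, $\|\phi^J\|_{L^2}\ge\delta_J$, and $(G_n^J)^{-1}w_n^{J-1}\rightharpoonup\phi^J$. Set $w_n^J=w_n^{J-1}-G_n^J\phi^J$. Then \eqref{Weak} holds for $j=J$ by construction, and for $j<J$ by induction and Lemma \ref{LemOrtho}. Expanding the square gives
\begin{equation*}
\|w_n^{J-1}\|_{L^2}^2-\|w_n^J\|_{L^2}^2\longrightarrow\|\phi^J\|_{L^2}^2,
\end{equation*}
which yields \eqref{Mass} and closes the induction.

Finally, pass to a diagonal subsequence. For each $j$, the finitely many $G_n^j$ left undefined can be chosen arbitrarily. By \eqref{Mass}, we have $\limsup_n\|w_n^J\|_{L^2}\le A$ and $\sum_J\delta_J^2\le\sum_J\|\phi^J\|_{L^2}^2\le A^2$. Hence \eqref{Refined} gives
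\begin{equation*}
\limsup_{n\to\infty}\|U(t)w_n^J\|_{L^4_{x,y,t}}\lesssim\delta_{J+1}^{\frac1{192}}A^{\frac{191}{192}}\longrightarrow0\qquad\text{as }J\to\infty,
\end{equation*}
which is \eqref{Small}.
\end{proof}

\end{document}
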